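\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Uq}{\mathrm{U}_q}
\newcommand{\Uqi}{\mathrm{U}_{q^{-1}}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Aq}{\mathcal{A}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SP}{\mathrm{SP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Short Proof of Howe Duality for Quantum Queer Superalgebras}
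\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chang and Wang that the quantum coordinate superalgebra $\Aq(\fq_n,\fq_m)$ is a multiplicity-free $\Uqi(\fq_n)\otimes\Uq(\fq_m)$-supermodule, with summands indexed by the strict partitions having at most $\min(m,n)$ parts. The proof starts from the defining relations. Complete reducibility comes from transposing matrices, the occurrence of every strict partition from Euler's partition identity, and multiplicity one from the dimension of a Clifford algebra. We use no classical limit theorem and no representation theory of $\fq_n$ or of Hecke-Clifford superalgebras.
\end{abstract}

\section{Introduction}

The prototype of a Howe duality is the multiplicity-free decomposition of $S(\mathbb{C}^n\otimes\mathbb{C}^m)$ under a pair of general linear groups \cite{Howe}. Its counterpart for a pair of queer Lie superalgebras is due to S.-J. Cheng and W. Wang \cite{CW00} and to A. Sergeev \cite{Sergeev}. R. Zhang \cite{Zhang} quantized the general linear case by means of quantum coordinate algebras. Following that approach, Z. Chang and Y. Wang \cite[Theorem~4.2]{ChW} proved the $(\Uqi(\fq_n),\Uq(\fq_m))$-Howe duality for the quantum queer superalgebras of G. Olshanski \cite{Olshanski}, and they later applied it to invariant theory \cite{ChW2}.

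The proof in \cite{ChW} first establishes a Peter-Weyl theorem for $m=n$ and then lowers one of the ranks, treating supermodules of types $M$ and $Q$ separately. It rests on three substantial results of D. Grantcharov, J. H. Jung, S.-J. Kang and M. Kim \cite{GJKK} and of the same authors with M. Kashiwara \cite{GJKKK}: tensor powers of the vector supermodule are completely reducible; the highest weights of their summands are exactly the strict partitions of admissible length; and finite-dimensional highest weight supermodules with these highest weights are irreducible. Those results are obtained from a classical limit theorem together with the representation theory of $\fq_n$, including its central characters. The irreducible tensor supermodules can also be reached through the representation theory of Hecke-Clifford superalgebras, as in the work of J. Du and J. Wan \cite{DW}.

In this paper, we prove the duality without assuming any of this. About $\Uq(\fq_n)$ we quote only its construction, its commutation relations, and the spanning statement $\Uq(\fq_n)=\U^-\U^0\U^+$. There are three steps. First, the image of $\Uq(\fq_n)$ on a tensor power is closed under conjugate transposition, which gives complete reducibility. Second, in large rank the traces of braiding operators show that the $d$-th tensor power has at least as many highest weights as $d$ has partitions into odd parts. Highest weights are strict, so by Euler's identity every strict partition occurs. Third, the joint singular vectors attached to a strict partition with $\ell$ parts span at most $2^\ell$ dimensions, while each irreducible summand of that highest weight contributes at least $2^\ell$. This last count handles all $m,n$ and both types at once.

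Each step has a precedent. Complete reducibility was deduced from a positive form by G. Benkart, S.-J. Kang and M. Kashiwara \cite{BKK} for $\Uq(\mathfrak{gl}_{m|n})$. What makes this easy here is the remark in \cite{GJKKK} that a single odd generator suffices. The comparison of odd and strict partitions goes back to I. Schur's work on spin characters \cite{Schur}. The traces we use were computed for generic $q$ by J. Wan and W. Wang \cite{WW}, who combined them with the Sergeev-Olshanski duality to obtain a Frobenius formula; we need only their values at $q=1$. Restricting joint singular vectors to the Cartan part is the classical open cell argument, see \cite{Howe}. For $\fq_n$, M. Bi, H. Chen, L. Wang and Y. Wang \cite{BCWW} recently described these vectors by Gauss decomposition and showed that they form a spinor module, taking the duality as known. We use the quantum form of that structure to prove the duality.

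\section{Quantum queer superalgebra $\Uq(\fq_n)$}
\label{sec:U}

This section fixes notation and lists the facts about $\Uq(\fq_n)$ that we quote. We work over $\K:=\mathbb{C}((q))$ and put $\xi:=q-q^{-1}$. Sub-supermodules are $\mathbb{Z}_2$-graded. As in \cite{ChW}, irreducible supermodules are considered up to parity shift.

Let $I_{n|n}:=\{\pm1,\ldots,\pm n\}$, with parity $|i|=\bar0$ for $i>0$ and $|i|=\bar1$ for $i<0$. Let $V_n$ be the $\K$-superspace with basis $v_i$ of parity $|i|$, $i\in I_{n|n}$, and let $E_{ij}$ be the matrix units. Define $S:=\sum_{i\leqslant j}S_{ij}\otimes E_{ij}\in\End(V_n)^{\otimes2}$ by
\begin{equation}
S_{jj}:=\sum_{i}q^{\varphi(i,j)}E_{ii},\qquad S_{ij}:=(-1)^{|i|}\xi\,(E_{ji}+E_{-j,-i})\quad\text{for }i<j,
\label{eq:S}
\end{equation}
where $\varphi(i,j)=(-1)^{|j|}(\delta_{i,j}+\delta_{i,-j})$.

\begin{definition}[G. Olshanski \cite{Olshanski}]
The superalgebra $\Uq(\fq_n)$ has generators $L_{ij}$ of parity $|i|+|j|$, for $i\leqslant j$ in $I_{n|n}$, and relations
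$$L_{ii}L_{-i,-i}=1,\qquad L^{12}L^{13}S^{23}=S^{23}L^{13}L^{12},\qquad\text{where }L=\sum_{i\leqslant j}L_{ij}\otimes E_{ij}.$$
The $\K$-superalgebra $\Uqi(\fq_n)$ is defined in the same way, with $q^{-1}$ in place of $q$.
\end{definition}

By \cite{Olshanski}, $\Uq(\fq_n)$ is a Hopf superalgebra with $\Delta(L_{ij})=\sum_{i\leqslant k\leqslant j}L_{ik}\otimes L_{kj}$ and $\varepsilon(L_{ij})=\delta_{ij}$, and
\begin{equation}
S^{12}S^{13}S^{23}=S^{23}S^{13}S^{12}.
\label{eq:YB}
\end{equation}
Thus $L_{ij}\mapsto S_{ij}$ makes $V_n$, and hence each $V_n^{\otimes d}$, a $\Uq(\fq_n)$-supermodule. For $n\leqslant s$, we restrict supermodules along the homomorphism $\Uq(\fq_n)\to\Uq(\fq_s)$, $L_{ij}\mapsto L_{ij}$. It respects $\Delta$, so the inclusion $V_n^{\otimes d}\subseteq V_s^{\otimes d}$ is $\Uq(\fq_n)$-linear.

By \cite[Theorem~2.1]{GJKK}, $\Uq(\fq_n)$ is generated by
\begin{align*}
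k_i^{\pm1}&:=L_{\pm i,\pm i},& e_j&:=-\xi^{-1}L_{-j-1,-j},& f_j&:=\xi^{-1}L_{j,j+1},\\
\bar k_i&:=-\xi^{-1}L_{-i,i},& \bar e_j&:=-\xi^{-1}L_{-j-1,j},& \bar f_j&:=-\xi^{-1}L_{-j,j+1},
\end{align*}
for $1\leqslant i\leqslant n$ and $1\leqslant j<n$. The $k_i$ commute with each other and with all $\bar k_l$. Conjugation by $k_i$ multiplies $e_j,\bar e_j$ by $q^{\delta_{ij}-\delta_{i,j+1}}$ and $f_j,\bar f_j$ by the inverse scalar. Among the other relations of that theorem are
\begin{gather}
\bar k_i\bar k_l+\bar k_l\bar k_i=2\delta_{il}\,\frac{k_i^2-k_i^{-2}}{q^2-q^{-2}},\label{eq:cliff}\\
e_jf_j-f_je_j=\xi^{-1}(k_jk_{j+1}^{-1}-k_j^{-1}k_{j+1}),\qquad
\bar e_jf_j-f_j\bar e_j=k_{j+1}\bar k_j-\bar k_{j+1}k_j,\label{eq:ef}\\
\bar k_je_j-qe_j\bar k_j=\bar e_jk_j^{-1},\qquad
\bar k_jf_j-qf_j\bar k_j=-\bar f_jk_j.\label{eq:ke}
\end{gather}
Let $\U^+$, $\U^0$ and $\U^-$ be the sub-superalgebras generated by the $e_j,\bar e_j$, by the $k_i^{\pm1},\bar k_i$, and by the $f_j,\bar f_j$, respectively. The commutation relations allow any word in the generators to be reordered, so that
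\begin{equation}
\Uq(\fq_n)=\U^-\U^0\U^+.
\label{eq:tri}
\end{equation}
This is the easy half of the triangular decomposition in \cite[Section~2]{GJKK}.
\bigskip

A vector $v$ has \textit{weight} $\lambda=\sum_i\lambda_i\epsilon_i\in\mathbb{Z}^n$ if $k_iv=q^{\lambda_i}v$ for all $i$, and a \textit{weight supermodule} is one spanned by weight vectors. The \textit{raising generators} $e_j,\bar e_j$ add $\alpha_j:=\epsilon_j-\epsilon_{j+1}$ to the weight. A \textit{singular vector} is a nonzero homogeneous weight vector killed by all raising generators. We use the same terms for $\Uqi(\fq_n)$, where weight $\lambda$ means $k_iv=q^{-\lambda_i}v$, and for $\Uqi(\fq_n)\otimes\Uq(\fq_m)$, where weights are pairs and $\U^\pm,\U^0$ are the tensor products of the corresponding parts. The following standard lemma holds for all three superalgebras.

\begin{lemma}
\label{lem:hw}
Let $M$ be an irreducible weight supermodule with a singular vector of weight $\lambda$. Then the singular vectors of $M$ span the weight space $M_\lambda$, and $\lambda$ determines $M$ up to isomorphism and parity shift.
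\end{lemma}

\begin{proof}
If $v$ is singular of weight $\lambda$, then $M=\U^-\U^0v$ by (\ref{eq:tri}). So $\lambda$ is the greatest weight of $M$ and $M_\lambda=\U^0v$. This proves the first claim, and shows that $M_\lambda$ is irreducible over the Clifford superalgebra obtained from (\ref{eq:cliff}) by evaluating the $k_i$ at $\lambda$. The generators of square zero generate a nilpotent ideal, the quotient by which is a simple superalgebra. Hence $M_\lambda$ is determined up to parity shift.

If $M'$ is a second such supermodule, shift its parity if necessary and let $\Gamma$ be the graph of an even $\U^0$-isomorphism $M_\lambda\to M'_\lambda$. The sub-supermodule $\U^-\Gamma$ of $M\oplus M'$ has $\lambda$-weight space $\Gamma$, so it contains neither $M$ nor $M'$. It therefore projects isomorphically onto both.
\end{proof}

We call $\lambda$ the \textit{highest weight} of $M$. The irreducible supermodules of highest weight $\lambda$ over $\Uq(\fq_m)$ and $\Uqi(\fq_n)$ are denoted by $\cL^q_m(\lambda)$ and $\cL^{q^{-1}}_n(\lambda)$. As in \cite{ChW}, the symbol $\cL^{q^{-1}}_n(\lambda)\circledast\cL^q_m(\lambda)$ stands for the irreducible factor of $\cL^{q^{-1}}_n(\lambda)\otimes\cL^q_m(\lambda)$. This tensor product is generated by singular vectors of weight $(\lambda,\lambda)$, so each of its irreducible quotients contains one. Thus
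\begin{equation}
\cL^{q^{-1}}_n(\lambda)\circledast\cL^q_m(\lambda)\ \text{ is the irreducible supermodule of highest weight }(\lambda,\lambda).
\label{eq:star}
\end{equation}

Finally, a partition is \textit{strict} if its nonzero parts are distinct, and $\ell(\lambda)$ is the number of these parts. We write $\SP_n$ for the set of strict partitions with $\ell(\lambda)\leqslant n$; it is denoted by $\Lambda_n^+\cap P_n^+$ in \cite{ChW}. Partitions and weights are padded with zeros when the rank grows.

\section{Tensor supermodules $V_s^{\otimes d}$}
\label{sec:tensor}

In this section, we show that $V_s^{\otimes d}$ is completely reducible and find the weights of its singular vectors. We use the basis $v_{\mathbf b}=v_{b_1}\otimes\cdots\otimes v_{b_d}$, $\mathbf b\in I_{s|s}^d$. The weight of $v_{\mathbf b}$ is $\mathrm{wt}(\mathbf b)$, whose $i$-th coordinate counts the entries of $\mathbf b$ equal to $\pm i$. Note that
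\begin{equation}
\bar k_iv_{\mathbf b}=0\quad\text{if }\mathrm{wt}(\mathbf b)_i=0.
\label{eq:kbar}
\end{equation}
Indeed, every term of the iterated coproduct of $L_{-i,i}$ has a factor $L_{-i,j}$ with $j>-i$, and by (\ref{eq:S}) this factor kills $v_b$ for $b\neq\pm i$.

Let $c\mapsto c^*$ be the automorphism of $\K$ that conjugates the coefficients of a Laurent series, and let $X^\dagger$ be the conjugate transpose of a matrix or column $X$ over $\K$. A finite sum $\sum_jc_j^*c_j$ vanishes only if all $c_j$ do, as one sees from the lowest power of $q$ occurring in the $c_j$. Hence the Hermitian forms $u^\dagger v$ on $V_s^{\otimes d}$ and $\tr(X^\dagger Y)$ on $\End(V_s^{\otimes d})$ are anisotropic. Here and below, $\tr$ is the ordinary trace. For both forms, even elements are orthogonal to odd ones, so the orthogonal space of a graded subspace is a graded complement.

\begin{lemma}
\label{lem:adj}
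For $n\leqslant s$, the image $B_n$ of $\Uq(\fq_n)$ in $\End(V_s^{\otimes d})$ is stable under $\dagger$. In particular, $V_s^{\otimes d}$ is a completely reducible $\Uq(\fq_s)$-supermodule.
\end{lemma}

\begin{proof}
The elements $k_i^{\pm1},e_j,f_j$ and $\bar k_1$ generate $\Uq(\fq_n)$: from $\bar k_j$ we get $\bar e_j,\bar f_j$ by (\ref{eq:ke}), and then $\bar k_{j+1}$ by (\ref{eq:ef}). On $V_s$, the matrix of $k_i$ is diagonal with entries $1$ and $q$, and
$$e_j=E_{j,j+1}+E_{-j,-j-1}=f_j^\dagger,\qquad \bar k_1=E_{1,-1}+E_{-1,1}=\bar k_1^\dagger.$$
Put $\pi=\sum_b(-1)^{|b|}E_{bb}$. The coproducts of $e_j$, $f_j$ and $\bar k_1$ have two terms each, and on $V_s^{\otimes d}$ they give the following ordinary Kronecker products of matrices:
\begin{align*}
f_j&=\sum_{a=1}^d k_j^{\otimes(a-1)}\otimes f_j\otimes k_{j+1}^{\otimes(d-a)},\\
q^{-1}k_jk_{j+1}e_j&=\sum_{a=1}^d k_j^{\otimes(a-1)}\otimes e_j\otimes k_{j+1}^{\otimes(d-a)},\\
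\bar k_1&=\sum_{a=1}^d(\pi k_1^{-1})^{\otimes(a-1)}\otimes\bar k_1\otimes k_1^{\otimes(d-a)}.
\end{align*}
So $\dagger$ fixes $k_i^{\pm1}$ and $\bar k_1$ and interchanges $f_j$ with $q^{-1}k_jk_{j+1}e_j$. Hence $B_n^\dagger=B_n$. For $n=s$, it follows that the orthogonal complement of a sub-supermodule is a sub-supermodule.
\end{proof}

The next lemma is the well-known necessary condition on highest weights (cf.\ \cite{GJKK}).

\begin{lemma}
\label{lem:strict}
If a finite-dimensional $\Uq(\fq_s)$-supermodule has a singular vector $v$ of weight $\lambda\in\mathbb{Z}_{\geqslant0}^s$, then $\lambda\in\SP_s$.
\end{lemma}

\begin{proof}
Fix $j<s$ and let $p$ be maximal with $f_j^pv\neq0$. Writing $[a]=\xi^{-1}(q^a-q^{-a})$, the first relation in (\ref{eq:ef}) gives
$$0=e_jf_j^{p+1}v=[p+1][\lambda_j-\lambda_{j+1}-p]\,f_j^pv.$$
Thus $\lambda_j-\lambda_{j+1}=p\geqslant0$. If $\lambda_j=\lambda_{j+1}$, then $f_jv=0$, and the second relation in (\ref{eq:ef}) gives $(\bar k_j-\bar k_{j+1})v=0$. By (\ref{eq:cliff}),
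$$0=(\bar k_j-\bar k_{j+1})^2v=2\,\frac{q^{2\lambda_j}-q^{-2\lambda_j}}{q^2-q^{-2}}\,v,$$
so $\lambda_j=0$.
\end{proof}

\begin{proposition}
\label{prop:exist}
If $\lambda\in\SP_s$ is a partition of $d$, then $V_s^{\otimes d}$ has a singular vector of weight $\lambda$.
\end{proposition}

\begin{proof}
For $N\geqslant s$, a singular vector of weight $\lambda$ in $V_N^{\otimes d}$ lies in $V_s^{\otimes d}$ and is singular there. So we may assume $s\geqslant d$. By Lemma~\ref{lem:adj}, $V_s^{\otimes d}$ is a direct sum of irreducible supermodules. Let $\Omega$ be the set of their highest weights. By Lemma~\ref{lem:strict}, $\Omega$ consists of strict partitions of $d$. Euler's identity $\prod_{k\geqslant1}(1+z^k)=\prod_{k\geqslant1}(1-z^{2k-1})^{-1}$ says that $d$ has as many strict partitions as partitions into odd parts. It therefore suffices to show that $\#\Omega$ is at least the number of the latter.

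For an even endomorphism $\phi$ of a sub-supermodule $M\subseteq V_s^{\otimes d}$, set
$$\chi(\phi):=\sum_\mu\tr(\phi|_{M_\mu})\,x_1^{\mu_1}\cdots x_s^{\mu_s}\in\K[x_1,\ldots,x_s],\qquad\ch M:=\chi(\mathrm{id}_M).$$
If $M$ is irreducible, then $F=\K[\phi]$ is a field by Schur's lemma, and each $M_\mu$ is a vector space over $F$. So $\tr(\phi|_{M_\mu})=\mathrm{Tr}_{F/\K}(\phi)\dim_FM_\mu$, and $\chi(\phi)$ is a scalar multiple of $\ch M$. If $M=V_s^{\otimes d}$, only the diagonal blocks of $\phi$ with respect to the irreducible summands contribute to the traces. By Lemma~\ref{lem:hw}, we conclude that
\begin{equation}
\chi(\phi)\in\sum_{\mu\in\Omega}\K\,\ch\cL^q_s(\mu)\quad\text{for every even endomorphism $\phi$ of the supermodule }V_s^{\otimes d}.
\label{eq:span}
\end{equation}

Let $P(v_a\otimes v_b)=(-1)^{|a||b|}v_b\otimes v_a$ and $T:=PS$. The matrix $L$ acts on $V_s^{\otimes2}$ as $S^{13}S^{23}$, and multiplying (\ref{eq:YB}) on the left by $P^{12}$ gives $T^{12}S^{13}S^{23}=S^{13}S^{23}T^{12}$. Hence $T$, applied in positions $a$ and $a+1$, is an even endomorphism $T_a$ of the supermodule $V_s^{\otimes d}$. For a partition $\nu$ of $d$ into odd parts, let $T_\nu$ be the product $T_1T_2\cdots T_{d-1}$ with the factors $T_{\nu_1},T_{\nu_1+\nu_2},\ldots$ omitted.

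The entries of $T_\nu$ lie in $\mathbb{Z}[q,q^{-1}]$. At $q=1$ we have $T=P$, so $T_\nu$ cyclically permutes the tensor factors, with signs, within consecutive blocks of lengths $\nu_1,\nu_2,\ldots$. A basis vector $v_{\mathbf b}$ then contributes to the trace exactly when $\mathbf b$ is constant on each block. It contributes $+1$, since each block involves an even number $\nu_i-1$ of flips of equal vectors. Therefore
$$\chi(T_\nu)\big|_{q=1}=\prod_{i=1}^{\ell(\nu)}2\,(x_1^{\nu_i}+\cdots+x_s^{\nu_i}).$$
These polynomials are linearly independent, because the first $d$ power sums in $s\geqslant d$ variables are algebraically independent. So the coefficient matrix of the $\chi(T_\nu)$ has a maximal minor that is nonzero at $q=1$, and the $\chi(T_\nu)$ are linearly independent over $\K$. Now (\ref{eq:span}) gives the required bound on $\#\Omega$.
\end{proof}

\section{Quantum coordinate superalgebra $\Aq(\fq_s)$}
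\label{sec:A}

Here we recall from \cite{ChW} the quantum coordinate superalgebra and the two actions on it, and we deduce its complete reducibility from Lemma~\ref{lem:adj}.

For $\mathbf a,\mathbf b\in I_{s|s}^d$, define the matrix element $t_{\mathbf{ab}}\in\Uq(\fq_s)^*$ by $yv_{\mathbf b}=\sum_{\mathbf a}\langle t_{\mathbf{ab}},y\rangle v_{\mathbf a}$. For the product dual to $\Delta$, we have $t_{\mathbf{ab}}=\pm t_{a_1b_1}\cdots t_{a_db_d}$.

\begin{definition}[\cite{ChW}]
The \textit{quantum coordinate superalgebra} $\Aq(\fq_s)\subseteq\Uq(\fq_s)^*$ is the unital superalgebra generated by the $t_{ab}$ with $a,b\in I_{s|s}$.
\end{definition}

Thus $\Aq(\fq_s)=\sum_{d\geqslant0}\mathcal{A}^d$, where $\mathcal{A}^d$ is the span of the matrix elements of $V_s^{\otimes d}$.

Put $c_{ij}=1$ if $ij>0$ and $c_{ij}=\sqrt{-1}$ if $ij<0$. There is a unital $\K$-linear map $\sigma:\Uqi(\fq_s)\to\Uq(\fq_s)$ with
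$$\sigma(L_{ij})=c_{ij}L_{-j,-i},\qquad\sigma(xx')=(-1)^{|x||x'|}\sigma(x')\sigma(x).$$
Indeed, the map $\theta:E_{ij}\mapsto c_{ij}E_{-j,-i}$ reverses products in $\End(V_s)$ with the same sign rule, and by (\ref{eq:S}) the matrix $(\theta\otimes\theta)(S)$ is $S$ with $q^{-1}$ in place of $q$. Applying $\mathrm{id}\otimes\theta\otimes\theta$ to the defining relation of $\Uq(\fq_s)$ shows that the $c_{ij}L_{-j,-i}$ satisfy the relations of $\Uqi(\fq_s)$ in the opposite superalgebra of $\Uq(\fq_s)$. We have
\begin{equation}
\sigma(k_i)=k_i^{-1},\qquad\sigma(e_j)=f_j,\qquad\sigma(\bar e_j)=-\sqrt{-1}\,\bar f_j.
\label{eq:sigma}
\end{equation}

The supercommuting actions $\tilde\Psi$ of $\Uqi(\fq_s)$ and $\Phi$ of $\Uq(\fq_s)$ on $\Aq(\fq_s)$ are given by
\begin{equation}
\langle\tilde\Psi_xg,y\rangle=(-1)^{|x||g|}\langle g,\sigma(x)y\rangle,\qquad
\langle\Phi_xg,y\rangle=(-1)^{(|g|+|y|)|x|}\langle g,yx\rangle=(-1)^{|x|}\langle g,yx\rangle.
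\label{eq:act}
\end{equation}
They preserve each $\mathcal{A}^d$, and $t_{\mathbf{ab}}$ has weight $(\mathrm{wt}(\mathbf a),\mathrm{wt}(\mathbf b))$. In particular, $\Aq(\fq_s)$ is a weight supermodule whose weights have nonnegative coordinates.

\begin{remark}
In the arXiv version of \cite{ChW}, the map $\sigma$ is written semilinearly and without the factors $c_{ij}$. We make it $\K$-linear by taking $\Uqi(\fq_s)$ as its domain. The factors $c_{ij}$ ensure that $\tilde\Psi_x\tilde\Psi_{x'}=\tilde\Psi_{xx'}$ holds without a sign for odd $x,x'$. They only rescale the odd operators, and so change no invariant subspace.
\end{remark}

\begin{proposition}
\label{prop:ss}
For $m,n\leqslant s$, the $\Uqi(\fq_n)\otimes\Uq(\fq_m)$-supermodule $\Aq(\fq_s)$ is a direct sum of finite-dimensional irreducible supermodules.
\end{proposition}

\begin{proof}
It suffices to treat $\mathcal{A}^d$, which is the dual space of $B_s$ in the notation of Lemma~\ref{lem:adj}. By (\ref{eq:act}), a graded subspace of $\mathcal{A}^d$ is a sub-supermodule if and only if its annihilator $J\subseteq B_s$ satisfies $B_nJB_m\subseteq J$. The orthogonal complement $J^\perp$ of such a $J$ in $B_s$ has the same property: for $X\in J$, $Y\in J^\perp$, $b\in B_n$ and $b'\in B_m$, Lemma~\ref{lem:adj} gives
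$$\tr(X^\dagger bYb')=\tr\big((b^\dagger X{b'}^{\dagger})^\dagger Y\big)=0.$$
The annihilator of $J^\perp$ in $\mathcal{A}^d$ is then a complementary sub-supermodule.
\end{proof}

\section{Howe duality for quantum queer superalgebras}

Let $m,n$ be positive integers, $s:=\max(m,n)$ and $r:=\min(m,n)$. Following \cite{ChW}, put
$$\Aq(\fq_n,\fq_m):=\{g\in\Aq(\fq_s)\mid\tilde\Psi_{k_i}g=g\text{ for }n<i\leqslant s,\ \ \Phi_{k_j}g=g\text{ for }m<j\leqslant s\}.$$
This is the sum of the weight spaces of $\Aq(\fq_s)$ whose weights lie in $\mathbb{Z}^n\times\mathbb{Z}^m$, so it is a $\Uqi(\fq_n)\otimes\Uq(\fq_m)$-sub-supermodule.

\begin{theorem}[Howe duality, {\cite[Theorem~4.2]{ChW}}]
\label{thm:howe}
As a $\Uqi(\fq_n)\otimes\Uq(\fq_m)$-supermodule under $\tilde\Psi\otimes\Phi$,
$$\Aq(\fq_n,\fq_m)\cong\bigoplus_{\lambda\in\SP_r}\cL^{q^{-1}}_n(\lambda)\circledast\cL^q_m(\lambda),$$
and the summands are irreducible and pairwise nonisomorphic.
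\end{theorem}

The remaining ingredient is a description of the singular vectors.

\begin{lemma}
\label{lem:sing}
The weights of the singular vectors of $\Aq(\fq_n,\fq_m)$ are exactly the pairs $(\lambda,\lambda)$ with $\lambda\in\SP_r$. The singular vectors of weight $(\lambda,\lambda)$ span a space $H_\lambda$ of dimension at most $2^{\ell(\lambda)}$.
\end{lemma}

\begin{proof}
In this proof, $\U^\pm$ and $\U^0$ refer to $\Uq(\fq_s)$. Let $g$ be a singular vector of weight $(\mu,\lambda)$. The raising generators of $\Uqi(\fq_s)$ with index $j\geqslant n$ and those of $\Uq(\fq_s)$ with index $j\geqslant m$ also kill $g$, since otherwise they would produce a weight with a negative coordinate. By (\ref{eq:sigma}) and (\ref{eq:act}), for all $y\in\Uq(\fq_s)$, $i\leqslant s$ and $j<s$ we thus have
\begin{gather}
\langle g,k_iy\rangle=q^{\mu_i}\langle g,y\rangle,\qquad\langle g,yk_i\rangle=q^{\lambda_i}\langle g,y\rangle,\label{eq:gwt}\\
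\langle g,f_jy\rangle=\langle g,\bar f_jy\rangle=\langle g,ye_j\rangle=\langle g,y\bar e_j\rangle=0.\label{eq:gsing}
\end{gather}
By (\ref{eq:tri}), a functional satisfying (\ref{eq:gsing}) is determined by its restriction to $\U^0$. So $g$ does not vanish on $\U^0$, and since the $k_i$ are central in $\U^0$, (\ref{eq:gwt}) forces $\mu=\lambda$. In particular, $\lambda_i=0$ for $i>r$. Lemma~\ref{lem:strict}, applied to the action $\Phi$ on the space $\mathcal{A}^d$ containing $g$, now gives $\lambda\in\SP_r$.

Every $g\in H_\lambda$ is a combination of elements $t_{\mathbf{ab}}$ with $\mathrm{wt}(\mathbf b)=\lambda$, so $\langle g,y\bar k_i\rangle=0$ for $i>\ell(\lambda)$ by (\ref{eq:kbar}). By (\ref{eq:cliff}), $\U^0$ is spanned by the products of an ordered monomial $\bar k_{i_1}\cdots\bar k_{i_p}$, $i_1<\cdots<i_p$, with a Laurent monomial in the $k_i$. Hence $g\in H_\lambda$ is determined by the $2^{\ell(\lambda)}$ values
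$$\langle g,\bar k_{i_1}\cdots\bar k_{i_p}\rangle,\qquad p\geqslant0,\quad1\leqslant i_1<\cdots<i_p\leqslant\ell(\lambda).$$

Conversely, let $\lambda\in\SP_r$ be a partition of $d$. Take a singular vector $v\in V_s^{\otimes d}$ of weight $\lambda$ from Proposition~\ref{prop:exist}, and a basis vector $v_{\mathbf a}$ that occurs in $v$. Let $\langle g,y\rangle$ be the coefficient of $v_{\mathbf a}$ in $yv$. Then $g$ is a nonzero homogeneous element of $\mathcal{A}^d$ of weight $(\lambda,\lambda)$, so it lies in $\Aq(\fq_n,\fq_m)$. It satisfies (\ref{eq:gsing}), because $v$ is singular and $\lambda+\alpha_j$ is not a weight of $\Uq(\fq_s)v=\U^-\U^0v$. Thus $g$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:howe}]
By Proposition~\ref{prop:ss}, the sub-supermodule $\Aq(\fq_n,\fq_m)$ of $\Aq(\fq_s)$ is a direct sum of finite-dimensional irreducible weight supermodules. Each summand contains a singular vector, and each singular vector projects to a singular vector of some summand. By Lemmas~\ref{lem:hw} and~\ref{lem:sing} and by (\ref{eq:star}), the irreducible supermodules that occur are exactly the $\cL^{q^{-1}}_n(\lambda)\circledast\cL^q_m(\lambda)$ with $\lambda\in\SP_r$. Their highest weights distinguish them.

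It remains to see that each occurs once. Let $M$ be a summand of highest weight $(\lambda,\lambda)$, put $\ell=\ell(\lambda)$, and let $E=M_{(\lambda,\lambda)}\subseteq H_\lambda$. The $2\ell$ operators $\tilde\Psi_{\bar k_i}$ and $\Phi_{\bar k_i}$, $1\leqslant i\leqslant\ell$, preserve $E$. By (\ref{eq:cliff}) and the supercommutativity of the two actions, they anticommute, and their squares are nonzero scalars on $E$. So $E$ is a nonzero module over the Clifford algebra of a nondegenerate quadratic form of rank $2\ell$. This algebra is simple of dimension $4^\ell$, so it embeds in $\End(E)$, and $\dim E\geqslant2^\ell$. Since $\dim H_\lambda\leqslant2^\ell$, we get $E=H_\lambda$, and there is no second summand of highest weight $(\lambda,\lambda)$.
\end{proof}

\begin{remark}
The proof never takes the square root of a quantum integer, which is the reason for using $\mathbb{C}((q))$ in \cite{GJKKK}. It therefore also proves Theorem~\ref{thm:howe} over $\mathbb{C}(q)$, with $\circledast$ understood as in (\ref{eq:star}).
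\end{remark}

\end{document}
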